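\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{leftmargin=2em}
\setlist[enumerate]{leftmargin=2em}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bT}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\frp}{\mathfrak p}
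\newcommand{\frh}{\mathfrak h}
\newcommand{\frr}{\mathfrak r}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ao}{\mathrm{ao}}
\newcommand{\mer}{\mathrm{mer}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title[Critical $\Lambda$-adic forms and their primitives]{Critical $\Lambda$-adic modular forms and their primitives at the supersingular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castella and Wang-Erickson that overconvergent modular forms of critical slope are the specializations of a finite flat $\Lambda$-module. In place of a critical form of weight $k$, we interpolate its $(k-1)$-fold primitive, which is a $U$-ordinary Laurent series of weight $2-k$ at the supersingular points. Such series make sense with coefficients in any finite $\Lambda$-module, and the control theorem comes down to finding those that are fixed by a power of Frobenius. No integral de Rham or crystalline cohomology is needed. We also recover the exact sequence relating critical forms to higher Hida theory, and show that it needs a correction on the component of weight space containing the weight $2$.
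\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a direct proof of the control theorem for overconvergent modular forms of critical slope. This theorem is due to Castella and Wang-Erickson \cite{CWE}, and is a counterpart of Hida's theorem for ordinary forms \cite{Hida}. A second purpose is to pin down the relation between the resulting $\Lambda$-module and the higher Hida theory of Boxer--Pilloni \cite{BP}.

\subsection{Main results on the interpolation of critical forms}

Fix a prime $p\geq 5$ and an integer $N\geq 5$ prime to $p$. Let $\Lambda=\Z_p\lb\Z_p^\times\rb$, and for $k\in\Z$ define $\phi_k:\Lambda\to\Z_p$ by $[\gamma]\mapsto\gamma^{k-1}$. For $k\geq 3$, let $M^{\dagger,\crit}_{k,\Q_p}$ be the space of overconvergent forms of weight $k$, tame level $\Gamma_1(N)$ and $U$-slope $k-1$. Following \cite{CWE}, we consider on it the operator
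\[
U'=\lr{p}\,p^{k-1}U^{-1},
\]
where $\lr{d}$ denotes a diamond operator of level $N$. Let $\bT_k^\crit$ be the $\Z_p$-algebra of endomorphisms generated by $U'$, the $\lr{d}$, and the $T_m$ with $p\nmid m$ (so $T_\ell=U_\ell$ for $\ell\mid N$). Writing $\sum c_n(f)q^n$ for the $q$-expansion of $f$, put
\[
M_k^{\dagger,\crit}=\{f\in M^{\dagger,\crit}_{k,\Q_p} : c_1(tf)\in\Z_p\text{ for all }t\in\bT_k^\crit\},
\]
and let $S_k^{\dagger,\crit}$ be its submodule of cusp forms. We prove the following statement, which is \cite[Thms.\ 1.1.1 and 4.1.2]{CWE}.

\begin{thm}[Theorem \ref{thm: control}]
\label{thm: intro}
There are finitely generated flat $\Lambda$-modules $M_\Lambda^\crit$ and $S_\Lambda^\crit$, with continuous actions of the operators $T_m$, $\lr{d}$ and $U'$, such that for every $k\geq 3$ there are equivariant isomorphisms
\[
M_\Lambda^\crit\otimes_{\Lambda,\phi_k}\Z_p\isoto M_k^{\dagger,\crit},\qquad
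S_\Lambda^\crit\otimes_{\Lambda,\phi_k}\Z_p\isoto S_k^{\dagger,\crit}.
\]
Their Hecke algebras are finite and flat over $\Lambda$, and specialize along $\phi_k$ to the Hecke algebras in weight $k$.
\end{thm}

\begin{rem}
As in \cite[Defs.\ 2.4.1 and 3.1.5]{CWE}, an overconvergent cusp form is one that vanishes at the cusps of $X_1(N)$. We will see that every critical form does so, and hence the two halves of the theorem coincide. This includes the critical Eisenstein series, although \cite[Cor.\ 2.7.5]{CWE} counts them as non-cuspidal. Their non-zero constant terms occur at cusps of level $\Gamma_1(N)\cap\Gamma_0(p)$ that lie outside the domain of an overconvergent form.
\end{rem}

The starting point in \cite{CWE} is Coleman's exact sequence
\[
\tag{$\ast_k$}
0\to M^{\dagger,\ord}_{2-k,\Q_p}(k-1)\xrightarrow{\theta^{k-1}}M^{\dagger,\crit}_{k,\Q_p}\to H^{1,\crit}_{\mathrm{par},k}\to 0,
\]
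where $\theta=q\frac{d}{dq}$ and the last term is the slope $k-1$ part of parabolic de Rham cohomology of weight $k$. Castella and Wang-Erickson first study the lattice that $M_k^{\dagger,\crit}$ induces on this last term. To do so, they extend Coleman's integral analytic de Rham cohomology from weight $2$ to weight $k$, compare it with crystalline cohomology, and apply Buzzard's analytic continuation theorem. They then use congruences to assemble the weights into a $\Lambda$-adic object. We know of no other proof.

Our argument produces the $\Lambda$-module first, and needs a comparison in weight $k$ only over $\Q_p$. It has three steps.
\begin{enumerate}
\item Consider the Laurent series $h$ of weight $2-k$ at the supersingular points which are $U$-ordinary, and whose classes modulo $p$-adic modular forms are ordinary for the Frobenius $\varphi$. We call them \emph{primitives}. They define an exact functor of the coefficient module, and therefore a projective $\Lambda$-module $P_\Lambda$.
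\item For a primitive $h$, the series $(1-\varphi U)h$ is a $p$-adic modular form, and this gives $h$ a $q$-series. The $q$-series vanishes exactly when $h$ is fixed by a power of $\varphi$, that is, when $h$ is locally constant. So the $q$-expansion principle for $P_\Lambda$ fails only along the divisor $k=2$ in weight space.
\item For $k\geq 3$, the operator $\theta^{k-1}$ identifies primitives with critical forms after inverting $p$.
\end{enumerate}
These steps exhibit the $\Lambda$-adic Hecke algebra as the kernel of a surjection from $\Hom_\Lambda(P_\Lambda,\Lambda)$ to $(\Lambda/\ker\phi_2)^s$, where $s$ is the number of geometric supersingular points. Flatness and control follow at once.

The construction also interpolates $(\ast_k)$. Let $M_\Lambda^\ao$ be the twist of Hida's module that interpolates the first term of $(\ast_k)$. Let $\cH_\Lambda^{1,\ord}$ be the Frobenius-ordinary $\Lambda$-adic coherent cohomology in degree $1$ of Boxer--Pilloni.

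\begin{thm}[Theorem \ref{thm: extension}]
\label{thm: intro extension}
There is a Hecke-equivariant exact sequence of finitely generated flat $\Lambda$-modules
\[
0\to M_\Lambda^\ao\to M_\Lambda^\crit\to\widetilde\cH_\Lambda\to 0
\]
that specializes to a lattice in $(\ast_k)$ for each $k\geq 3$. The module $\widetilde\cH_\Lambda$ contains $\cH_\Lambda^{1,\ord}$, with quotient isomorphic to $(\Lambda/\ker\phi_2)^{s-1}$.
\end{thm}

On the components of $\Lambda$ where $k\not\equiv 2\pmod{p-1}$, this is \cite[Thm.\ 1.1.3]{CWE}. That theorem asserts that the quotient is $\cH_\Lambda^{1,\ord}$ on the remaining component too. Example \ref{eg: 27} shows that this can fail, even up to abstract isomorphism. Theorem \ref{thm: intro} holds on every component.

\subsection{Sources of the method}

The operator $U'$, the lattice $M_k^{\dagger,\crit}$, and the idea of applying higher Hida theory to critical forms all come from \cite{CWE}. Primitives on supersingular annuli go back to Coleman \cite{Col94,Col96}. The fact that the $p$-depletion of a primitive is a $p$-adic modular form is central in the work of Bertolini--Darmon--Prasanna \cite{BDP}, and related statements about Eichler integrals in a fixed weight appear in \cite{BGK,CC}. Step (2) is modeled on the map $1-\varphi:D^{\psi=1}\to D^{\psi=0}$, with kernel $D^{\varphi=1}$, from the Iwasawa theory of $(\varphi,\Gamma)$-modules \cite{ChCo}. In step (3) we apply the spectral expansion of Gouv\^ea--Mazur \cite{GM} to meromorphic forms with supersingular poles. The same is done, for a different purpose, in \cite{BGKMR}.

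\subsection{Outline of the paper}

Section \ref{sec: background} states the results that we quote and sets up Laurent expansions. Besides classical facts, we quote Coleman's formula for the dimension of $M_{k,\Q_p}^{\dagger,\crit}$ and the finiteness theorems of Hida and Boxer--Pilloni. Section \ref{sec: primitives} carries out the three steps above. Section \ref{sec: construction} deduces the two theorems.

\section{Modular curves and $p$-adic modular forms}
\label{sec: background}

In this section we fix notation and recall what we need about $p$-adic and overconvergent modular forms.

\subsection{Conventions and notation}

Write $\frp_k=\ker\phi_k$ and $(-)^\vee=\Hom_\Lambda(-,\Lambda)$. If $\gamma_0$ is a topological generator of $\Z_p^\times$, then $\frp_k$ is generated by the non-zero-divisor $[\gamma_0]-\gamma_0^{k-1}$. It follows that
\begin{equation}
\label{eq: tor}
\Hom_\Lambda(\Lambda/\frp_2,\Lambda/\frp_k)=\Tor_1^\Lambda(\Lambda/\frp_2,\Lambda/\frp_k)=0\qquad(k\neq 2).
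\end{equation}
A \emph{finite} module means one of finite cardinality. An element is \emph{periodic} for an operator if it is fixed by a positive power of that operator.

Let $X=X_1(N)$ over $\Z_p$, in the model that classifies embeddings of $\mu_N$. Let $X^\ord=\Spf R$ be its ordinary locus, cusps included, and let $V_j=H^0(X^\ord,\omega^j)$ for $j\in\Z$. The Igusa tower is a pro-\'etale $\Z_p^\times$-torsor $\Spf V\to X^\ord$, and $V_j/p^r$ is the part of $V/p^r$ on which each $\gamma\in\Z_p^\times$ acts by $\gamma^j$. We use the following standard facts \cite{Katz,Gou}.
\begin{itemize}
\item The $q$-expansion map is injective on $V/p^r$ for all $r$.
\item There is a ring endomorphism $\varphi$ of $V$ that lifts the $p$th power map and acts by $q\mapsto q^p$. There is an operator $U$ on $V$ with $c_n(Uf)=c_{np}(f)$, so that $U(f\varphi(g))=U(f)g$. Both commute with $\Z_p^\times$ and with the $\lr{d}$.
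\item There is a derivation $\theta:V_j\to V_{j+2}$ that acts as $q\frac{d}{dq}$ at every cusp.
\item (Igusa; see \cite[\S\S12.4, 12.6]{KM}.) Modulo $p$, the Eisenstein series $E_{p-1}$ has simple zeros at the supersingular points and no other zeros. Every layer of the Igusa tower modulo $p$ is totally ramified over each of these points.
\end{itemize}
On $q$-expansions one checks that
\begin{equation}
\label{eq: relations}
U\varphi=1,\qquad \theta\varphi=p\,\varphi\theta,\qquad U\theta=p\,\theta U.
\end{equation}

\subsection{Overconvergent modular forms}

Let $k\geq 3$. The space $M^\dagger_{k,\Q_p}$ of overconvergent forms is a subspace of the Banach space $V_k[1/p]$. Its part $M_{k,\Q_p}^{\dagger,\leq k-1}$ of slope at most $k-1$ is finite-dimensional, and the Riesz theory of $U$ gives the following.

\begin{prop}[{Gouv\^ea--Mazur \cite[Prop.\ 1]{GM}}]
\label{prop: GM}
Let $f\in M^\dagger_{k,\Q_p}$, and let $f^\flat$ be its projection to $M_{k,\Q_p}^{\dagger,\leq k-1}$. Then $(p^{1-k}U)^n(f-f^\flat)\to 0$ in $V_k[1/p]$ as $n\to\infty$.
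\end{prop}

Let $d_k$ be the dimension of the $T_p$-ordinary part of $S_k(\Gamma_1(N),\Q_p)$. The proof of Theorem \ref{thm: intro} uses $(\ast_k)$ only through the following count.

\begin{prop}[{Coleman \cite[Cors.\ 7.2.2, 7.2.3]{Col96}}]
\label{prop: Coleman}
We have
\[
\dim M^{\dagger,\crit}_{k,\Q_p}=\dim M^{\dagger,\ord}_{2-k,\Q_p}+d_k.
\]
\end{prop}

For $n=p^im$ with $p\nmid m$, put $T_n=T_mU'^i\in\bT_k^\crit$. Then $c_1(T_mf)=c_m(f)$, and for all $n,n'\geq 1$ we have the usual relation
\begin{equation}
\label{eq: Hecke}
T_nT_{n'}=\sum_{d\mid(n,n'),\ (d,Np)=1}\phi_k([d])\,\lr{d}\,T_{nn'/d^2}.
\end{equation}

\subsection{Laurent series at the supersingular points}

Let $W=\prod_xW(\F_x)$, where $x$ runs over the closed supersingular points of $X_{\F_p}$ and $\F_x$ is the residue field at $x$. It is free of rank $s$ over $\Z_p$. Let $z$ be an equation for the divisor of $E_{p-1}$ in a Zariski neighborhood of these points. The product of the completed local rings of $X$ at these points is then $W\lb z\rb$. Let $\cE$ be the $p$-adic completion of $W\lb z\rb[1/z]$.

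Laurent expansion gives maps $R\to R'\to\cE$, where $R'\ni z$ is the completed local ring of $X$ at the generic point of $X_{\F_p}$. Put
\[
B=V\otimes_R\cE,\qquad B_j=V_j\otimes_R\cE.
\]
The maps $V_j/p^r\to B_j/p^r$ are injective, since $X_{\F_p}$ is integral. In particular, $V_j$ is $p$-adically closed in $B_j$.

\begin{lem}
The operators $\varphi$, $U$, $\lr{d}$ extend to $B$ and $B_j$, and $\theta$ extends to $B_j\to B_{j+2}$. The relations \eqref{eq: relations} still hold, and $\varphi$ and $U$ still commute with $\Z_p^\times$. The $\lr{d}$ commute with all of these operators.
\end{lem}

\begin{proof}
The operators $\varphi$ and $\theta$ extend from $R$ to $R'$. Define $\varphi$ on $\cE$ by $\sum w_nz^n\mapsto\sum\sigma(w_n)\varphi(z)^n$, where $\sigma$ is the Frobenius of $W$. This lifts the $p$th power map and agrees with the given $\varphi$ on $z$. It therefore agrees with it on $R'$, because $R'/p^r$ is formally \'etale over $(\Z/p^r)[z]$.

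Since $z$ is a $p$-basis of both $R'/p$ and $\cE/p$, the map $R\otimes_{\varphi,R}\cE\to\cE$, $f\otimes a\mapsto f\varphi(a)$, is bijective. So for a $p$-adic modular form $f$ and $a\in\cE$ we may put
\[
\varphi(fa)=\varphi(f)\varphi(a),\qquad U(f\varphi(a))=U(f)a,\qquad \theta(fa)=\theta(f)a+f\,\theta(z)\frac{da}{dz}.
\]
Then $U\varphi=1$, the chain rule gives $\theta\varphi=p\varphi\theta$, and
\[
U\theta(f\varphi(a))=U\bigl(\theta(f)\varphi(a)+pf\varphi(\theta a)\bigr)=p\,\theta(U(f)a).
\]
The group $\Z_p^\times$ acts trivially on $\cE$. The automorphism $\lr{d}$ of $X$ acts on $\cE$, and it commutes there with $\varphi$ and $\theta$ because $R'/p^r$ is $z$-adically dense in $\cE/p^r$. The remaining commutation rules now follow from the formulas.
\end{proof}

Let $B_j^+\subset B_j$ be the module of sections of $\omega^j$ over $W\lb z\rb$, and let $B_j^\mer=B_j^+[1/z]$ be the module of series with poles of finite order. Part (3) below is a form of Bol's identity.

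\begin{lem}
\label{lem: mer}
Let $j\in\Z$, $r\geq 0$ and $k\geq 2$.
\begin{enumerate}
\item $B_j=B_j^\mer+p^rV_j$.
\item Every element of $V_j\cap B_j^\mer$ is overconvergent.
\item $\theta^{k-1}B_{2-k}^\mer\subset B_k^\mer$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo any power of $p$, the complex $V_j\oplus z^{-n}B_j^+\to B_j$ computes the cohomology of the line bundle $E_{p-1}^{-n}\,\omega^{j+n(p-1)}$ on the corresponding reduction of $X$. Passing to the limit, its kernel is $E_{p-1}^{-n}H^0(X,\omega^{j+n(p-1)})$, which proves (2). For large $n$ its differential is surjective modulo $p$, and hence surjective by completeness. Thus $B_j=B_j^\mer+V_j$. As $B_j=B_j^\mer+p^rB_j$, we get (1).

In weight $j$ we have $\theta=\partial+\frac{j}{12}E_2$, where Serre's derivation $\partial:\omega^j\to\omega^{j+2}$ is an algebraic differential operator on $X$ \cite[\S A1.4]{Katz}. Also $12\,\theta E_2=E_2^2-E_4$. By these two formulas, $\theta^n$ in weight $j$ is a polynomial in $E_2$ whose coefficients are algebraic differential operators on $X$. By induction on $n$, its derivative with respect to $E_2$ is $\frac{n(n+j-1)}{12}\theta^{n-1}$. This vanishes for $(j,n)=(2-k,k-1)$, which proves (3).
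\end{proof}

\subsection{Hida theory and higher Hida theory with finite coefficients}

Let $A$ be a finite $\Lambda$-module. Define
\[
V(A)\subset V\otimes_{\Z_p}A,\qquad B(A)\subset B\otimes_{\Z_p}A
\]
by requiring that each $\gamma\in\Z_p^\times$, acting on the first factor, agree with $\gamma[\gamma]^{-1}\in\Lambda$, acting on the second. For $A=\Lambda/(\frp_k,p^r)$ these modules are $V_{2-k}/p^r$ and $B_{2-k}/p^r$.

By \'etale descent, $V\otimes_RV(A)=V\otimes_{\Z_p}A$. Modulo $p^r$, the ring $V$ is faithfully flat over $R$ and $\cE$ is flat over $R$. So $V(-)$ and $B(-)=V(-)\otimes_R\cE$ are exact functors. The map $V(A)\to B(A)$ is injective for simple $A$, and hence for all $A$. Therefore
\[
H(A)=B(A)/V(A)
\]
is an exact functor too.

This quotient is the compactly supported cohomology of Boxer--Pilloni. Indeed, extend $V(A)$ to a coherent sheaf $\mathcal G$ on $X$ with no sections supported at the supersingular points. Let $B^+\subset B(A)$ be its completion at those points, and let $\mathcal I$ be the ideal of $E_{p-1}$. Then
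\[
H(A)=\varprojlim_n B(A)/(V(A)+z^nB^+)=\varprojlim_nH^1(X,\mathcal I^n\mathcal G)=H^1_c(X^\ord,\mathcal G),
\]
a profinite module. The Frobenius operator $F$ of \cite{BP} is $\lr{p}\varphi$, which has the same ordinary projector as $\varphi$.

\begin{thm}[Hida, Boxer--Pilloni]
\label{thm: BP}
Let $A$ be a finite $\Lambda$-module.
\begin{enumerate}
\item Every $U$-orbit in $V(A)$ is finite, and the idempotent $e(U)=\lim U^{n!}$ has finite image.
\item On $H(A)$, the sequence $\varphi^{n!}$ converges pointwise to an idempotent $e(\varphi)$ with finite image.
\item If $k\geq 3$, then $\dim_{\F_p}e(\varphi)H(\Lambda/(\frp_k,p))=d_k$.
\end{enumerate}
\end{thm}

\begin{proof}
For simple $A$, see \cite[Thm.\ 1.1 and \S4.1]{BP}, together with Serre duality \cite[\S3.2]{BP} for (3). Local finiteness is preserved by extensions and the projectors are exact \cite[\S2.2]{BP}, which gives the general case.
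\end{proof}

\section{Primitives of critical overconvergent forms}
\label{sec: primitives}

This section is devoted to the following statement, from which the control theorem will follow formally. We let $\Lambda$ act on $W^*=\Hom_{\Z_p}(W,\Z_p)$ through $\phi_2$, so that $W^*\cong(\Lambda/\frp_2)^s$.

\begin{thm}
\label{thm: primitives}
There are a finitely generated projective $\Lambda$-module $P_\Lambda$ and elements $a_{n,d}\in P_\Lambda^\vee$, for $n\geq 1$ and $d\in(\Z/N\Z)^\times$, with the following properties.
\begin{enumerate}
\item If $L$ is the $\Lambda$-span of the $a_{n,d}$, then $P_\Lambda^\vee/L\cong W^*$.
\item For $k\geq 3$, the module $P_k=P_\Lambda/\frp_kP_\Lambda$ lies in $B_{2-k}$, and $\theta^{k-1}$ induces an isomorphism $P_k[1/p]\isoto M_{k,\Q_p}^{\dagger,\crit}$. For $h\in P_k$, the form $\theta^{k-1}h$ is cuspidal and
\begin{equation}
\label{eq: coefficients}
a_{n,d}(h)=c_1\bigl(T_n\lr{d}\,\theta^{k-1}h\bigr).
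\end{equation}
\end{enumerate}
\end{thm}

\subsection{The module of primitives}

\begin{defn}
For a finite $\Lambda$-module $A$, the module of \emph{primitives} with coefficients in $A$ is
\[
P(A)=\{h\in B(A): U^nh=h\text{ and }\varphi^nh-h\in V(A)\text{ for some }n\geq 1\}.
\]
\end{defn}

\begin{prop}
\label{prop: P}
There is a functorial exact sequence
\begin{equation}
\label{eq: P}
0\to e(U)V(A)\to P(A)\to e(\varphi)H(A)\to 0.
\end{equation}
It arises by applying $-\otimes_\Lambda A$ to an exact sequence of finitely generated projective $\Lambda$-modules
\begin{equation}
\label{eq: P Lambda}
0\to V_\Lambda^\ord\to P_\Lambda\to\cH_\Lambda^{1,\ord}\to 0.
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm: BP}(2), $e(\varphi)H(A)$ is the set of $\varphi$-periodic elements of $H(A)$. Since $U\varphi=1$, the operator $U$ acts on it as $\varphi^{-1}$. Its preimage $\widetilde V(A)\subset B(A)$ thus sits in a $U$-equivariant exact sequence
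\[
0\to V(A)\to\widetilde V(A)\to e(\varphi)H(A)\to 0.
\]
Given $b\in\widetilde V(A)$, choose $n\geq 1$ with $g=U^nb-b\in V(A)$. All of the $U^{in}b-b$ lie in the finite module spanned by the orbit of $g$, so $b$ has a finite $U$-orbit. Hence $e(U)$ is defined on $\widetilde V(A)$, with image $P(A)$. Applying it to the sequence gives \eqref{eq: P}.

The outer terms of \eqref{eq: P} are direct summands of exact functors, and their values are finite. So all three terms are exact $\Lambda$-linear functors with finite values. Let $G$ be any such functor, and let $\frr$ be the Jacobson radical of $\Lambda$. Right exactness gives $G(A)=G(\Lambda/\frr^n)\otimes_\Lambda A$ whenever $\frr^nA=0$. Left exactness then shows that $G(\Lambda/\frr^n)$ is flat, hence projective, over $\Lambda/\frr^n$. Therefore $G_\Lambda=\varprojlim G(\Lambda/\frr^n)$ is finitely generated and projective over $\Lambda$, and $G(A)=G_\Lambda\otimes_\Lambda A$.
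\end{proof}

\subsection{The $q$-series of a primitive}

The operator $U$ has finite order on $P(A)$, and we put $U'=\lr{p}U^{-1}$ there. Let
\[
\delta=1-\varphi U.
\]
Since $U=\varphi^{-1}$ on $e(\varphi)H(A)$, the operator $\delta$ maps $P(A)$ into $V(A)$, whose elements have $q$-expansions in $A\lb q\rb$.

\begin{defn}
For $n=p^im$ with $p\nmid m$ and $d\in(\Z/N\Z)^\times$, define $a_{n,d}:P(A)\to A$ by
\[
a_{n,d}(h)=[m]\cdot c_m\bigl(\delta\,U'^i\lr{d}h\bigr).
\]
This is functorial in $A$, so it defines an element $a_{n,d}\in P_\Lambda^\vee$.
\end{defn}

\begin{prop}
\label{prop: kernel}
For $h\in B(A)$, the following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $h\in P(A)$, and $a_{n,d}(h)=0$ for all $n$ and $d$.
\item $h$ is $\varphi$-periodic.
\item $h\in W\otimes_{\Z_p}A[\frp_2]$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i). Since $U\delta=0$, the $q$-expansion of $\delta U^{-i}h$ involves only exponents $m$ prime to $p$. Its $m$th coefficient is $[m]^{-1}a_{p^im,p^{-i}}(h)=0$. So $\delta U^{-i}h=0$ by the $q$-expansion principle; that is, $U^{-i}h=\varphi U^{1-i}h$ for all $i\geq 0$. By induction $U^{-i}h=\varphi^ih$, and (ii) follows.

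Assume (ii). Then $h\in P(A)$, because $U\varphi=1$. Each $U'^i\lr{d}h=\varphi^i\lr{p^id}h$ is again $\varphi$-periodic, so it lies in the image of $\varphi$. Since $\delta\varphi=0$, we get (i).

It remains to find the $\varphi$-periodic elements. By Igusa's theorem, $B/p$ is a product over $x$ of totally ramified field extensions of $\F_x(\!(z)\!)$, and $\varphi$ acts on it as the $p$th power map. Its periodic elements are those that are algebraic over $\F_p$, and these form $\prod_x\F_x=W/p$. The elements of $W$ are periodic and $B/p^r$ is flat over $\Z/p^r$. So, by induction on $r$, the periodic elements of $B/p^r$ form $W/p^r$. Writing $A$ as a sum of cyclic groups, we see that those of $B\otimes_{\Z_p}A$ form $W\otimes_{\Z_p}A$.

Finally, $\Z_p^\times$ acts trivially on $W$. Hence an element of $W\otimes_{\Z_p}A$ lies in $B(A)$ if and only if it is killed by every $[\gamma]-\gamma$, that is, by $\frp_2$.
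\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: primitives}(1)]
Inside $\Hom_\Lambda(P_\Lambda^\vee,A)=P(A)$, the homomorphisms that kill $L$ are the elements satisfying (i). Thus
\[
\Hom_\Lambda(P_\Lambda^\vee/L,A)=W\otimes_{\Z_p}A[\frp_2]=\Hom_\Lambda(W^*,A),
\]
functorially in $A$. A finitely generated $\Lambda$-module is the limit of its finite quotients, so $P_\Lambda^\vee/L\cong W^*$.
\end{proof}

\subsection{Comparison with critical forms}

\begin{proof}[Proof of Theorem \ref{thm: primitives}(2)]
By Proposition \ref{prop: P} we have
\[
P_k=\varprojlim_rP(\Lambda/(\frp_k,p^r))\subset B_{2-k}.
\]
Let $h\in P_k$ and $f=\theta^{k-1}h\in B_k$. Write $u=p^{1-k}U$, so that $u\,\theta^{k-1}=\theta^{k-1}U$.

\emph{The series $f$ is a $p$-adic cusp form.} Given $r$, choose $n\geq r$ such that $h-\varphi^nh\in V_{2-k}+p^rB_{2-k}$. Since $\theta^{k-1}\varphi^nh=p^{n(k-1)}\varphi^nf$, we find that
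\[
f\in\theta^{k-1}V_{2-k}+p^rB_k.
\]
So $f$ is a limit of elements of $\theta^{k-1}V_{2-k}$. It therefore lies in $V_k$ and vanishes at every cusp.

\emph{It is overconvergent and critical.} Given $r$, use Lemma \ref{lem: mer}(1) to write $h=b+p^rg$ with $b\in B_{2-k}^\mer$ and $g\in V_{2-k}$. By parts (3) and (2) of that lemma,
\[
f_r=\theta^{k-1}b=f-p^r\theta^{k-1}g
\]
lies in $B_k^\mer\cap V_k$ and is overconvergent. There are arbitrarily large $n$ with $U^nh\equiv h\pmod{p^r}$, and for these
\[
u^nf_r=\theta^{k-1}U^nb\equiv\theta^{k-1}U^nh\equiv f\pmod{p^r}.
\]
By Proposition \ref{prop: GM}, $u^nf_r\in M_{k,\Q_p}^{\dagger,\leq k-1}+p^rV_k$ for large $n$. Hence $f$ lies in this set for every $r$. Finite-dimensional subspaces are closed, so $f\in M_{k,\Q_p}^{\dagger,\leq k-1}$. Moreover, $u$ is an automorphism of the finitely generated $\Z_p$-module $\theta^{k-1}P_k$, so its eigenvalues there are units. Thus $f$ has slope $k-1$.

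\emph{Its coefficients.} By \eqref{eq: relations}, $\theta^{k-1}$ commutes with $\delta$ and intertwines the two operators called $U'$. For $p\nmid m$ we get
\[
c_1(T_mf)=c_m(f)=c_m(\delta f)=m^{k-1}c_m(\delta h).
\]
Replacing $h$ by $U'^i\lr{d}h$ gives \eqref{eq: coefficients}.

\emph{Bijectivity.} If $f=0$, then \eqref{eq: coefficients} shows that $h\in P_k=\Hom_\Lambda(P_\Lambda^\vee,\Lambda/\frp_k)$ kills $L$. So $h=0$, by part (1) and \eqref{eq: tor}. Next, $M_{2-k,\Q_p}^{\dagger,\ord}$ is contained in $e(U)V_{2-k}[1/p]$. Using Proposition \ref{prop: P}, Theorem \ref{thm: BP}(3) and Proposition \ref{prop: Coleman}, we obtain
\[
\rank_{\Z_p}P_k=\rank_{\Z_p}e(U)V_{2-k}+d_k\geq\dim M_{k,\Q_p}^{\dagger,\crit}.
\]
So the injection $\theta^{k-1}:P_k[1/p]\to M_{k,\Q_p}^{\dagger,\crit}$ is surjective.
\end{proof}

\section{The module of $\Lambda$-adic critical forms}
\label{sec: construction}

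As in \cite{Hida} and \cite{CWE}, we define the $\Lambda$-adic forms as the dual of a Hecke algebra.

\subsection{The control theorem}

\begin{defn}
Let $\Lambda$ act on $\bT_k^\crit$ through $\phi_k$. Let $\bT_\Lambda^\crit$ be the $\Lambda$-subalgebra of $\prod_{k\geq 3}\bT_k^\crit$ generated by the $T_m$, the $\lr{d}$ and $U'$. Put
\[
M_\Lambda^\crit=S_\Lambda^\crit=(\bT_\Lambda^\crit)^\vee.
\]
\end{defn}

\begin{thm}
\label{thm: control}
The algebra $\bT_\Lambda^\crit$ and its module $M_\Lambda^\crit$ are finitely generated and projective over $\Lambda$. For every $k\geq 3$ there are natural Hecke-equivariant isomorphisms
\[
\bT_\Lambda^\crit\otimes_{\Lambda,\phi_k}\Z_p\isoto\bT_k^\crit,\qquad
M_\Lambda^\crit\otimes_{\Lambda,\phi_k}\Z_p\isoto M_k^{\dagger,\crit}=S_k^{\dagger,\crit}.
\]
\end{thm}

This contains Theorem \ref{thm: intro}. The Hecke action is continuous because it is $\Lambda$-linear.

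\begin{proof}
By Theorem \ref{thm: primitives}(2), every critical form is cuspidal. We first check that the pairing
\begin{equation}
\label{eq: pairing}
\bT_k^\crit[1/p]\times M_{k,\Q_p}^{\dagger,\crit}\to\Q_p,\qquad(t,f)\mapsto c_1(tf),
\end{equation}
is perfect. The algebra on the left contains $U$, because $U'^{-1}$ is a polynomial in $U'$. So a form in the right kernel has $c_n=0$ for all $n\geq 1$, and being cuspidal it is zero. If $t$ is in the left kernel, then every $tf$ is in the right kernel, so $t=0$.

It follows from this and Theorem \ref{thm: primitives}(2) that $t\mapsto c_1\circ t\circ\theta^{k-1}$ is an injection $\bT_k^\crit\to\Hom_{\Z_p}(P_k,\Q_p)$ that sends $T_n\lr{d}$ to $a_{n,d}$. By \eqref{eq: Hecke}, the elements $T_n\lr{d}$ span $\bT_k^\crit$ over $\Z_p$ and span $\bT_\Lambda^\crit$ over $\Lambda$. So this injection identifies $\bT_k^\crit$ with the image of $L$ in $P_\Lambda^\vee/\frp_kP_\Lambda^\vee$. Since $\bigcap_{k\geq 3}\frp_k=0$, the module $P_\Lambda^\vee$ embeds in $\prod_{k\geq 3}P_\Lambda^\vee/\frp_kP_\Lambda^\vee$. The product of the injections therefore identifies $\bT_\Lambda^\crit$ with $L$, and Theorem \ref{thm: primitives}(1) becomes an exact sequence
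\begin{equation}
\label{eq: key}
0\to\bT_\Lambda^\crit\to P_\Lambda^\vee\to W^*\to 0.
\end{equation}

The module $W^*\cong(\Lambda/\frp_2)^s$ has projective dimension one, so $\bT_\Lambda^\crit$ is finitely generated and projective. By \eqref{eq: tor}, the sequence stays exact modulo $\frp_k$ for $k\geq 3$. Thus $\bT_\Lambda^\crit\otimes_{\Lambda,\phi_k}\Z_p$ maps isomorphically onto its image in $P_\Lambda^\vee/\frp_kP_\Lambda^\vee$, which is $\bT_k^\crit$. Taking duals gives
\[
M_\Lambda^\crit\otimes_{\Lambda,\phi_k}\Z_p=\Hom_{\Z_p}(\bT_k^\crit,\Z_p),
\]
and \eqref{eq: pairing} identifies the right side with $M_k^{\dagger,\crit}$.
\end{proof}

\subsection{Interpolation of Coleman's exact sequence}

For $p\nmid m$, the correspondence $T_m$ is defined by isogenies of degree prime to $p$. These preserve supersingularity, trivializations of the formal group, and canonical subgroups. So $T_m$ acts on $V(A)\subset B(A)$ and commutes with $\varphi$ and $U$. We normalize it as $[m]$ times the usual operator on $q$-expansions, which corresponds to the twist by $(k-1)$ in $(\ast_k)$. Then \eqref{eq: P Lambda} is Hecke-equivariant, and the action on $\cH_\Lambda^{1,\ord}$ is the one used in \cite{CWE}, with $U'=F$. Because $T_m$ commutes with $\delta$ and $U'$, the formula for $T_m$ on $q$-expansions shows that the inclusion in \eqref{eq: key} is equivariant as well.

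Let $\bT_\Lambda^\ao$ be the quotient of $\bT_\Lambda^\crit$ that acts faithfully on $\bigoplus_{k\geq 3}\theta^{k-1}M_{2-k,\Q_p}^{\dagger,\ord}$, and let $M_\Lambda^\ao=(\bT_\Lambda^\ao)^\vee$. These are the \emph{anti-ordinary} Hecke algebra and forms of \cite{CWE}.

\begin{thm}
\label{thm: extension}
There are Hecke-equivariant exact sequences
\[
0\to M_\Lambda^\ao\to M_\Lambda^\crit\to\widetilde\cH_\Lambda\to 0,\qquad
0\to\cH_\Lambda^{1,\ord}\to\widetilde\cH_\Lambda\to Z\to 0,
\]
where $Z=W/\Z_p$ is a submodule of $\cH_\Lambda^{1,\ord}/\frp_2\cH_\Lambda^{1,\ord}$. The first sequence consists of finitely generated projective $\Lambda$-modules, and specializes to a lattice in $(\ast_k)$ for every $k\geq 3$.
\end{thm}

\begin{proof}
The inequality at the end of \S\ref{sec: primitives} is an equality, so $V_\Lambda^\ord$ specializes to a lattice in $M_{2-k,\Q_p}^{\dagger,\ord}$. The proof of Theorem \ref{thm: control} then identifies $\bT_\Lambda^\ao$ with the image of $L$ in $(V_\Lambda^\ord)^\vee$. By the $q$-expansion principle, the $\varphi$-periodic elements of $V(A)$ are the constants $A[\frp_2]$. So Proposition \ref{prop: kernel} gives an exact sequence
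\[
0\to\bT_\Lambda^\ao\to(V_\Lambda^\ord)^\vee\to\Lambda/\frp_2\to 0,
\]
and $\bT_\Lambda^\ao$ is projective. The sequence \eqref{eq: key} surjects onto this one, and the map on the right is dual to $\Z_p\subset W$. With $K=\ker(\bT_\Lambda^\crit\to\bT_\Lambda^\ao)$, the kernels form an exact sequence
\[
0\to K\to(\cH_\Lambda^{1,\ord})^\vee\to\Hom_{\Z_p}(Z,\Z_p)\to 0.
\]
Put $\widetilde\cH_\Lambda=K^\vee$. Dualizing $0\to K\to\bT_\Lambda^\crit\to\bT_\Lambda^\ao\to 0$ gives the first sequence of the theorem. Dualizing the last display gives the second, since $\Ext^1_\Lambda(\Lambda/\frp_2,\Lambda)\cong\Lambda/\frp_2$.

The first sequence splits over $\Lambda$, so it stays exact under $\phi_k$. After inverting $p$, its first map becomes the inclusion of $\theta^{k-1}M_{2-k,\Q_p}^{\dagger,\ord}$ in $M_{k,\Q_p}^{\dagger,\crit}$. Hence it specializes to a lattice in $(\ast_k)$.
\end{proof}

The preimage of $\cH_\Lambda^{1,\ord}$ in $M_\Lambda^\crit$ is thus an extension of $\cH_\Lambda^{1,\ord}$ by $M_\Lambda^\ao$ that interpolates lattices in $(\ast_k)$ on every component of $\Lambda$. It has cokernel $Z$ in $M_\Lambda^\crit$. We end by showing that the difference cannot always be removed by changing the quotient map.

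\begin{eg}
\label{eg: 27}
Let $N=27$ and $p=7$. We claim that $\widetilde\cH_\Lambda$ and $\cH_\Lambda^{1,\ord}$ are not isomorphic as Hecke modules.

Let $\frh$ be Hida's cuspidal ordinary Hecke algebra. The module $\cH_\Lambda^{1,\ord}$ is free of rank one over $\frh$, with $U'$ acting as $U_p$. This follows from the $\Lambda$-adic Serre duality of \cite{BP}, the Atkin--Lehner operator at $N$, and Hida's duality between forms and Hecke operators (compare \cite[Cor.\ 3.4.11]{CWE}). An isomorphism $\widetilde\cH_\Lambda\cong\cH_\Lambda^{1,\ord}$ would therefore give $Z\cong\frh/y\frh$ for some $y\in\frh$.

Now $\frh/\frp_2\frh$ is the Hecke algebra of ordinary cusp forms of weight $2$ and level $\Gamma_1(N)\cap\Gamma_0(p)$. The operator $U'=\lr{p}\varphi$ has some finite order $n$ on $Z$, whereas the $U_p$-eigenvalue of a $p$-old form has complex absolute value $\sqrt p$. So $Z[1/p]$ lies in the $p$-new part of $(\frh/\frp_2\frh)[1/p]$. By the Deligne--Rapoport description of the special fiber at this level, the $p$-new part has dimension $s-1$. It therefore equals $Z[1/p]$.

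The newform $f=q-2q^4-q^7+\cdots$ of weight $2$ and level $27$ has complex multiplication by $\Q(\sqrt{-3})$. Its CM Hida family is a surjection $\lambda:\frh\to\Lambda'$, where $\Lambda'\cong\Z_7\lb T\rb$ is the component of $\Lambda$ containing the weight $2$. Consider
\[
Z\otimes_{\frh,\lambda}\Lambda'\cong\Lambda'/\lambda(y)\Lambda'.
\]
This module is killed by $\frp_2$ and by $\lambda(U_p)^n-1$. The latter does not vanish in weight $2$, so the module is finite.

On the other hand, the mod $7$ representation of $f$ is irreducible of conductor $27$, and $c_7(f)\equiv-(7+1)\pmod 7$. Ribet's level raising theorem, which allows the added prime to be the residue characteristic \cite[Thm.\ 1 and the remarks after it]{Ribet}, gives a $7$-new eigenform of level $189$ with the same residual representation. This representation determines the eigenvalues of $U_3$ and $U_7$ modulo $7$. So the maximal ideal of $\frh$ containing $\ker\lambda$ is in the support of $Z$, and the module above is non-zero. But no quotient of $\Z_7\lb T\rb$ by a principal ideal is both finite and non-zero. This proves the claim.
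\end{eg}

\end{document}
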